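# Global well-posedness of the Schrödinger–KdV system for all couplings, down to $H^{-1}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider, on the line, with $\alpha,\beta,\gamma\in\mathbb R$ and $v$ real,
$$
iu_t+u_{xx}=\alpha vu+\beta|u|^2u,\qquad v_t+v_{xxx}+vv_x=\gamma(|u|^2)_x. \tag{1}
$$

**Known results.** Following Bekiranov–Ogawa–Ponce and Corcho–Linares [CL], Wu [W] proved local well-posedness in $H^k\times H^s$ for $(k,s)$ in
$$
\mathcal W=\{k\ge0,\ \ -\tfrac34<s<4k,\ \ k-2\le s<k+1\}.
$$
This region was enlarged in [GW, CLS, BCZ], always with $s\ge-3/4$. KdV itself is well-posed in $H^{-1}$ (Killip–Vişan [KV]). That proof uses commuting flows, and (1) is not integrable. The difficulty of going below $-3/4$ for (1) is pointed out in [BCZ].

For $\alpha\gamma>0$, Pecher [P] proved global well-posedness for $k=s>2/3$, and for $k=s>3/5$ if $\beta=0$. Wu [W] reached $k=s>1/2$, and Correia–Linares–Silva [CLS] extended this off the diagonal, with $k,s>1/2$. These results rest on the energy, which is indefinite when $\alpha\gamma<0$. For that sign I know of no earlier global result, even for Schwartz data.

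**New results.** The constants $\alpha,\beta,\gamma$ are arbitrary throughout.

**Theorem 1.**

(a) System (1) is globally well-posed in $H^k\times H^s$ for every $(k,s)\in\mathcal W$. This includes $H^s\times H^s$ for all $s>0$, and $L^2\times H^s$ for $-3/4<s<0$.

(b) These solutions satisfy, with $C=C(\alpha,\beta,\gamma)$,
$$
\|v(t)\|_{H^{-1}}\le C\,(1+\|u_0\|_{L^2}+\|v_0\|_{H^{-1}})^3\,e^{C\|u_0\|_{L^2}^2|t|}.
$$

(c) Every datum in $L^2\times H^{-1}$ has a global distributional solution in $L^\infty_{loc}(\mathbb R;L^2\times H^{-1})$, with $u\in L^4_{loc}(\mathbb R^2)$ and $v\in L^2_{loc}(\mathbb R^2)$.

**Theorem 2.** System (1) is globally well-posed in $H^1\times H^{-1}$. More precisely, for $-1\le s<0$ and every $T$, the solution map on $H^\infty$ data extends uniquely to a continuous map
$$
H^1\times H^s\to C([-T,T];H^1\times H^s).
$$
The resulting functions have $v\in L^2_{loc}(\mathbb R^2)$ and solve (1) in distributions.

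The exponent $-1$ is optimal, since $u=0$ gives KdV, which is ill-posed for $s<-1$ [M]. I do not prove uniqueness in Theorem 1(c).

Theorem 2 rests on a new stability estimate for the forced equation
$$
q_t+q_{xxx}-6qq_x=f_x. \tag{2}
$$
Below $H^{-3/4}$, KdV solutions are not uniformly continuous functions of the data [CCT]. We show that, even in $H^{-1}$, they are Lipschitz functions of a spatially summable force (Theorem 3 in §5). The proof is an energy estimate for the kernel of an operator that intertwines nearby Lax operators. Related work on perturbations of KdV in $H^{-1}$ includes a priori bounds [IL] and the damped, forced periodic problem [A].

**Notation.** Time runs over $[0,T]$, with $T\le1$ unless stated otherwise. Negative times follow from the symmetry $(u,v)\mapsto(\bar u,v)(-t,-x)$. Let $I_j=[j-4,j+4]$. The norm of $\ell^pL^rH^k$ is the $\ell^p_j$ norm of $\|\cdot\|_{L^r_tH^k(I_j)}$, and similarly for other spaces. Put
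$$
Z^s=L^\infty H^s\cap\ell^\infty L^2H^{s+1},\qquad \|g\|_{H^s_\kappa}=\|(\kappa^2+\xi^2)^{s/2}\hat g\|_2,\qquad J=(1-\partial_x^2)^{-1}.
$$
A *smooth solution* lies in $C_tH^\infty$. A *smooth force* is real and lies in $\ell^1L^\infty H^k$ for all $k$. The absolute constant $\varepsilon$ is chosen so that every fixed multiple of it arising below is small.

**Results used.**

**(A)** Wu's local theory [W, Theorem 1.1 and Lemmas 3.1–3.4] is a contraction in the Bourgain spaces $X^{k,\frac12+}\times Y^{s,\frac12+}$. The Duhamel terms are bounded there, with a positive power of $T$, in these ranges:

- $|u|^2u$ for $k\ge0$, and $(v^2)_x$ for $s>-3/4$;
- $uv$ for $k\ge0$ and $s\ge\max(-1,k-2)$;
- $(|u|^2)_x$ for $k\ge0$ and $s<\min(4k,k+1)$.

**(B)** Let $X=X^{0,11/20}$ and $X'=X^{0,-2/5}$ be Schrödinger Bourgain spaces on $[0,T]$. The following are standard (see [P]):
$$
\|u\|_X\lesssim\|u(0)\|_2+T^{1/20}\|iu_t+u_{xx}\|_{X'},\qquad \big\||\partial_x|^{1/2}|u|^2\big\|_{L^2_{t,x}}\lesssim\|u\|_X^2.
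$$
A function with modulation $\lesssim\mu$ satisfies $\|u\|_{L^4_{t,x}}\lesssim\mu^{3/8}\|u\|_{L^2_{t,x}}$ and $\|u\|_{L^4L^\infty\cap L^\infty L^2}\lesssim\mu^{1/2}\|u\|_{L^2_{t,x}}$. In particular $L^2_{t,x}+L^{4/3}_{t,x}\subset X'$. The local smoothing and maximal function estimates (see [KPV]) give $X\subset L^2H^{1/2}_{loc}$ and $X^{1,11/20}\subset\ell^2L^\infty L^\infty$.

**(C)** With $H^\infty$ data and a smooth force, (2) has a unique global smooth solution, depending smoothly on parameters; this is classical. For $f=0$ the solution map extends continuously to $H^{-1}\to C([0,T];H^{-1})$ [KV].

## 2. The Miura variable

We use the Miura map as in Buckmaster–Koch [BK], with a parameter $\kappa\ge1$ to measure high frequencies as in [KV].

Suppose $\|q\|_{H^{-1}_\kappa}\lesssim\varepsilon\kappa^{1/2}$. Contraction for $m=(\partial+2\kappa)^{-1}(q-m^2)$ gives a unique small real $m=m_\kappa\in L^2$ with
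$$
q=m_x+V,\qquad V=2\kappa m+m^2.
$$
The map $q\mapsto m$ preserves smoothness and is bi-Lipschitz from $H^{-1}_\kappa$ to $L^2$. For $\kappa=1$ it is also bi-Lipschitz from $Z^{-1}$ to $Z^0$, because $\|mg\|_{L^2(I_j)}\lesssim\varepsilon\|g\|_{H^1(I_j)}$.

By an integrating factor, $(\pm\partial+2\kappa+2m)^{-1}$ has kernel $O(e^{-\kappa|x-y|})$. It maps $L^2\to H^1_\kappa$, and by duality $H^{-1}_\kappa\to L^2$. Miura's identity turns (2) into
$$
m_t+m_{xxx}=G_x+h,\qquad G=6\kappa m^2+2m^3,\qquad h=(\partial+2\kappa+2m)^{-1}f_x. \tag{3}
$$

**Lemma 1.** For a smooth solution of (2), put $\eta_\kappa=\|q(0)\|_{H^{-1}_\kappa}+\|f_x\|_{L^1H^{-1}_\kappa}$.

(a) For any $T$, if $\eta_\kappa\lesssim\varepsilon\kappa^{1/2}$, then $\|q\|_{L^\infty H^{-1}_\kappa}\lesssim\eta_\kappa$.

(b) If $T\le1$ and $\eta_1\lesssim\varepsilon$, then for all $\kappa\ge1$,
$$
\|m_\kappa\|_{Z^0}+\|q-2\kappa m_\kappa\|_{\ell^\infty L^2L^2}\lesssim\eta_\kappa.
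$$

*Proof.* Equation (3) gives Kato's identity
$$
\frac d{dt}\int\phi m^2+3\int\phi'(m_x^2+m^4)=\int\phi'''m^2-8\kappa\int\phi'm^3+2\int\phi mh.
$$
Taking $\phi=1$ and using continuity proves (a).

Now take $\phi=\tanh(x-j)$. For $\kappa=1$, the inequality $8|m|^3\le3m^4+6m^2$ proves (b), so $\|q\|_{Z^{-1}}\lesssim\varepsilon$. For general $\kappa$ let $\Lambda=\|m\|_{\ell^\infty L^2H^1}$. Gagliardo–Nirenberg gives $\|m^2\|_{\ell^\infty L^2L^2}\lesssim\eta_\kappa^{3/2}\Lambda^{1/2}$. Substituting $2\kappa m=q-m_x-m^2$ in the cubic term yields
$$
\Lambda^2\lesssim\eta_\kappa^2+(1+\Lambda)\eta_\kappa^{3/2}\Lambda^{1/2}.
$$
Hence $\Lambda\lesssim\eta_\kappa$, and (b) follows. ∎

From now on $\kappa=1$ unless displayed.

## 3. Two space-time estimates

In this section $\lambda\ge1$, and $m$ is any real smooth solution of
$$
m_t+\lambda m_{xxx}=\lambda G_x+h. \tag{4}
$$
Put $[m]=\|m\|_{L^\infty L^2}+\|G\|_{L^2L^1}+\|h\|_{L^2L^2}$. Constants are independent of $\lambda$.

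**Lemma 2.** With $\eta=\|m\|_{L^\infty L^2}$,
$$
\|m\|_{L^4_{t,x}}^4\lesssim\eta^3\big(\eta+\|G\|_{L^1L^1}+\|h\|_{L^1L^2}\big).
$$

*Proof.* This is a bilinear virial argument, in the spirit of [PV]. Let $\omega,\omega'\subset[-2N,2N]$ have measure $\lesssim\delta$, where $N,\delta\ge1$, and suppose $|\xi_1^2-\xi_2^2|\gtrsim\Lambda$ on $\omega\times\omega'$. Define an operator $\mathsf Q\ge0$ on $L^2(\omega\times\omega')$ by
$$
\langle\mathsf QF,F\rangle=\int_0^\infty\Big\|\iint e^{ix(\xi_1+\xi_2)+it\lambda(\xi_1^3+\xi_2^3)}F\,d\xi_1d\xi_2\Big\|_{L^2_x}^2dt.
$$
Plancherel and a change of variables give $\|\mathsf Q\|\lesssim(\lambda\Lambda)^{-1}$.

Let $m_\omega$ be the sharp frequency projection. Put $c_\omega(t)=\|m_\omega\|_2$ and $g(t)=\|G\|_1+\|h\|_2$. Differentiate $\langle\mathsf QF,F\rangle$ for $F=\hat m_\omega(t)\otimes\hat m_{\omega'}(t)$. The linear flow contributes a negative constant times $\|m_\omega m_{\omega'}\|_2^2$. The projected forcing terms have $L^2$ norm $\lesssim\lambda N\delta^{1/2}g$. Therefore
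$$
\Lambda\|m_\omega m_{\omega'}\|_{L^2_{t,x}}^2\lesssim (c_\omega c_{\omega'})^2(0)+N\delta^{1/2}\int g\,c_\omega c_{\omega'}(c_\omega+c_{\omega'})\,dt. \tag{5}
$$

By Littlewood–Paley, $\|m\|_4^4\lesssim\sum_N\|m_N\|_4^4+\sum_{N'\ll N}\|m_Nm_{N'}\|_2^2$. For the second sum use (5) with $\Lambda=N^2$ and $\delta=N$. This gains a summable factor $N^{-1/2}$.

For the first sum, use a Whitney decomposition of $[N,2N)^2$, stopped at unit scale. Squares of side $\delta$ at distance $\sim\delta$ from the diagonal have $\Lambda\sim N\delta$. For fixed $\delta$, the sets $\omega+\omega'$ have bounded overlap. Thus (5) gains $\delta^{-1/2}$, and we can sum over $\delta$. Bernstein's inequality handles the remaining unit squares. We obtain
$$
\|m_N\|_{L^4_{t,x}}^4\lesssim\|m_N(0)\|_2^4+\int\big(\|m_N\|_2^4+g\|m_N\|_2^3\big)\,dt,
$$
which sums in $N$. ∎

**Lemma 3.** $\|m_xu\|_{X'}\lesssim[m]\,\|u\|_X$.

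*Proof.* Let $[m]=1$. Extend $G,h$ by zero, extend $m$ by (4), and cut off in time, absorbing the error into $h$. With $\sigma=\tau-\lambda\xi^3$,
$$
\sigma\hat m=\lambda\xi\hat G-i\hat h,\qquad \|m\|_{L^\infty L^2\cap L^2L^2}+\|\hat h\|_2+\|\hat G\|_{L^\infty_\xi L^2_\tau}\lesssim1.
$$
We estimate $\iint m_xu\bar\phi$. Let $(\tau_1,\xi_1)$ and $(\tau_2,\xi_2)$ be the frequencies of $u$ and $\phi$, and put $\sigma_i=\tau_i+\xi_i^2$. Then $\xi=\xi_2-\xi_1$ and
$$
\sigma_2-\sigma_1-\sigma=\Omega:=\xi(\lambda\xi^2+\xi_1+\xi_2).
$$
Restrict to $\langle\sigma_i\rangle\sim\mu_i$, normalize $u,\phi$ in $L^2_{t,x}$, and put $\mu=\max(\mu_1,\mu_2)$. It suffices to prove the bound $\mu_1^{1/2}\mu_2^{3/8}\log2\mu$.

Decompose $m$ smoothly into frequencies $|\xi|\sim N$. Bounded $N$ is trivial. Fix a small $c>0$.

*Case 1: $\mu\ge cN^3$.* Put $m$ in $L^4L^2$ and the factor of lower modulation in $L^4L^\infty$. This gives $N\min(\mu_1,\mu_2)^{1/2}$, whose sum over $N$ is $\lesssim\mu_1^{1/2}\mu_2^{1/3}$.

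*Case 2: $\mu<cN^3$ and $|\sigma|\ge c\lambda N^3$.* This part of $m_x$ has $L^2$ norm $\lesssim N^{-1/2}$. The $L^4$ estimate gives $N^{-1/2}(\mu_1\mu_2)^{3/8}$, which is summable.

*Case 3: the remainder.* Now $\xi_1+\xi_2=-\lambda\xi^2(1+O(c))$. Hence $-\xi_i\sim\lambda N^2$ and $|\partial_{\xi_i}\Omega|\sim\lambda N^2$. By orthogonality of the pieces of $u$ and $\phi$, a bound uniform in $N$ suffices.

First take absolute values on $\langle\sigma\rangle\sim\nu$. For fixed $(\tau_2,\xi_2)$, the admissible $(\tau_1,\xi_1)$ have measure $\lesssim\nu\mu_1/(\lambda N^2)$. Cauchy–Schwarz gives the bound
$$
(\nu\mu_1)^{1/2}. \tag{6}
$$
For the term $\hat h/\sigma$ it gives $\nu^{-1/2}\mu_1^{1/2}$, which is summable in $\nu$.

For the term $\lambda\xi\hat G/\sigma$, with $\nu\gg1$, we have the bound
$$
\mu_1^{1/2}(1+\mu_2/\nu)^{1/2}. \tag{7}
$$
To see this, split $\sigma_2$ into $O(1+\mu_2/\nu)$ intervals of length $\nu$. Fix one interval and $\sigma_1$, and apply Cauchy–Schwarz in $\sigma$. The variables $\xi_1,\xi_2$ are then restricted by the condition that $\Omega$ lies in an interval of length $O(\nu)$. Schur's test gains $\nu/(\lambda N^2)$, which cancels the multiplier $\lambda\xi^2/|\sigma|$. Integrating in $\sigma_1$ and summing over the intervals gives (7).

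By (6) and (7), each $\nu$ contributes $O(\mu_1^{1/2}\mu_2^{1/4})$. To sum in $\nu$ we need cancellation. Let $\zeta,\tilde\zeta$ be the roots of $\lambda\zeta^2+\zeta+2\xi_1=0$, where $\zeta$ has the sign of $\xi$. Put $d=\xi-\zeta$, so that $\Omega=\lambda\xi(\xi-\tilde\zeta)d$. For large $C$ and $c'\ll c$, consider the region
$$
C\mu/(\lambda N^2)<|d|<c'N. \tag{8}
$$
Outside (8), either $\nu\lesssim\mu$ or $\nu\sim\lambda N^3$. This leaves $O(\log2\mu)$ values of $\nu$.

Inside (8), $|\sigma|\sim|\Omega|$, and the restriction on $\sigma$ in Case 3 holds automatically. Moreover,
$$
\frac{\lambda\xi^2}{\sigma}=-\frac{\zeta}{\zeta-\tilde\zeta}\,\frac1d\,\Big(1+O\Big(\frac\mu\nu+\frac{\nu}{\lambda N^3}\Big)\Big).
$$
The errors are summable by (7). The main term does not depend on the time frequencies, so we estimate it at fixed time. Write $\hat G_N(\xi)=\int e^{-ix\xi}G_N(x)\,dx$. For each $x$, the $\xi_2$ integral is a truncated Hilbert transform of $e^{-ix\xi_2}\overline{\hat\phi(\xi_2)}$, evaluated at $\xi_1+\zeta(\xi_1)$. Since $|\zeta'|\ll1$, the $L^2$ bound for the maximal Hilbert transform gives
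$$
\int\|G(t)\|_1\|u(t)\|_2\|\phi(t)\|_2\,dt\lesssim\mu_1^{1/2}.\qquad∎
$$

## 4. Proof of Theorem 1

The only conservation law of (1) that we use is the mass $M=\|u\|_2$. The iteration follows an idea of Colliander–Holmer–Tzirakis [CHT] for the Zakharov system.

**Bounds for smooth solutions.** Write $u=\lambda^{1/2}\tilde u(\lambda^2t,\lambda x)$ and $v=-6\lambda^2q(\lambda^2t,\lambda x)$. Dropping the tilde, and putting $\alpha'=-6\alpha$, $\gamma'=-\gamma/6$, we get
$$
iu_t+u_{xx}=(\alpha'q+\beta\lambda^{-1}\rho)u,\qquad q_t+\lambda(q_{xxx}-6qq_x)=\gamma'\lambda^{-2}\rho_x, \tag{9}
$$
with $\rho=|u|^2$. The mass is unchanged, and $6\|q\|_{H^{-1}}=\lambda^{-1/2}\|v\|_{H^{-1}_\lambda}$. Choose $\lambda=C(1+M+\|v_0\|_{H^{-1}})^2$ with $C$ large, so that $\|q(0)\|_{H^{-1}}\le\varepsilon$.

Consider times for which
$$
|\gamma'|\lambda^{-2}\int_0^t\|\rho\|_2\,dt'\le\varepsilon. \tag{10}
$$
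Lemma 1(a), in the time variable $\lambda t$, gives $\|m\|_2\lesssim\varepsilon$. Also $m$ solves (4), with $\|G\|_1\lesssim\varepsilon^2+\varepsilon\|m\|_4^2$ and $\|h\|_2\lesssim|\gamma'|\lambda^{-2}\|\rho\|_2$. Lemma 2 therefore gives $\|m\|_{L^4_{t,x}}\lesssim\varepsilon$ on intervals of length at most one.

On such an interval, of length $T$, suppose $\|u\|_{L^4_{t,x}}^2\le\lambda$. Then $[m]\lesssim1$, and the potential $\alpha'V+\beta\lambda^{-1}\rho$ is bounded in $L^2_{t,x}$. Lemma 3 and (B) give
$$
\|u\|_X\lesssim M+T^{1/20}\|u\|_X.
$$
By continuity of the $L^4$ norm, $\|u\|_X\lesssim M$ on all intervals of some fixed length $T_0(\alpha,\beta,\gamma)$.

The left side of (10) is thus $\lesssim\lambda^{-2}M^2(1+t)$. So (10) persists up to $t\sim\lambda^2M^{-2}$. In the original variables this time is $\sim M^{-2}$, independently of $\lambda$. At that time, multiply $\lambda$ by a fixed constant to restore $\|q\|_{H^{-1}}\le\varepsilon$, and repeat.

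Since $\|v\|_{H^{-1}}\le6\lambda^{3/2}\|q\|_{H^{-1}}$, this proves (b) for smooth solutions. It also bounds $\|u\|_X$ on any bounded interval $[0,T]$ of existence, in terms of $T$, $M$ and $\|v_0\|_{H^{-1}}$.

Consequently, Lemma 1(a) applies to $-v/6$ on $[0,T]$ for all $\kappa\ge\kappa_0$, where $\kappa_0$ depends on the same quantities. Multiply its conclusion by $\kappa^{s+1}$ and take the $\ell^2$ norm over dyadic $\kappa\ge\kappa_1$. For $-1<s<0$ and $\kappa_1\ge\kappa_0$ this gives
$$
\|v\|_{L^\infty H^s_{\kappa_1}}\lesssim_s\|v_0\|_{H^s_{\kappa_1}}+\|(|u|^2)_x\|_{L^1H^s_{\kappa_1}}. \tag{11}
$$
By (B), the right side is controlled when $s\le-1/2$.

**Parts (a) and (b).** Given $(k,s)\in\mathcal W$, fix $-3/4<s_0\le\min(s,-1/2)$. We claim that the lifespan in $H^k\times H^s$ equals that in $L^2\times H^{s_0}$.

By the Leibniz rule, the estimates in (A) for $|u|^2u$ and $(v^2)_x$ are linear in the higher norm, with the other factors in $X^{0,\frac12+}$ and $Y^{s_0,\frac12+}$. After subdividing time, (A) gives two implications:

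- A bound for $v$ at regularity $s'$ bounds $u$ at regularity $k'=\min(k,s'+2)$.
- That bound controls $v$ at every regularity $s''\le s$ with $s''<\min(4k',k'+1)$.

Starting at $s_0$, finitely many steps reach $(k,s)$. This proves the claim.

Smooth solutions are now global by (11). By continuous dependence, (11) and (b) pass to $L^2\times H^{s_0}$ solutions, which are therefore global. The claim gives (a).

**Part (c).** Approximate the datum by smooth data, and rescale a given time interval with $\lambda=\kappa_0$. By the bilinear estimate in (B), $\eta_\kappa\to0$ as $\kappa\to\infty$, uniformly along the sequence. For fixed $\kappa$, the functions $m^n_\kappa$ are precompact in $L^2_{loc}$, by Lemma 1(b), (3) and the Aubin–Lions lemma. Lemma 1(b) then shows that $q^n$ is precompact in $L^2_{loc}$.

The sequence $u^n$ is bounded in $X$. It is therefore bounded in $L^4$ and, by local smoothing, precompact in $L^2_{loc}$. Along a diagonal subsequence, all terms of the weak formulation converge. ∎

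## 5. Lipschitz dependence on the force

Put
$$
\mathcal E=\ell^1L^2H^1\cap\ell^1L^1H^2,\qquad |e|_T=\|e\|_{\ell^1L^1H^1}^{1/2}\|e\|_{\mathcal E}^{1/2}\le T^{1/4}\|e\|_{\mathcal E}.
$$

**Theorem 3.** Let $q^0,q^1$ be smooth solutions of (2) with the same initial datum and with smooth forces $e^0,e^1$. If $\|q^i(0)\|_{H^{-1}}+T^{1/4}\|e^i\|_{\mathcal E}\lesssim\varepsilon$ for $i=0,1$, then
$$
\|q^1-q^0\|_{Z^{-1}}\lesssim|e^1-e^0|_T.
$$

We identify operators with their kernels, so $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Use coordinates $x=a+b$, $y=a-b$, and write $g_\pm=g(x)\pm g(y)$. For $L=-\partial^2+q$, the kernel of $[L,K]$ is
$$
\Box K:=-K_{ab}+q_-K.
$$

Define
$$
\|S\|_*=\inf\sum_n\|S_n\|_2^{1/2}\|S_n\|_{H^1_xL^2_y}^{1/2},
$$
over decompositions $S=\sum S_n$ with each $S_n$ supported in some strip $x\in I_j$. Clearly $\|SK\|_*\le\|S\|_*\|K\|_2$. If $U$ is unitary and has norm $O(1)$ on $H^1$, then
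$$
\|USU^*\|_{\rm trace}+\|\operatorname{diag}(USU^*)\|_{L^1\cap L^2}\lesssim\|S\|_*. \tag{12}
$$
Indeed, a Fourier series in $x$ writes $S_n$ as a sum of rank-one operators, and Cauchy–Schwarz bounds the sum of their norms. The trace norm controls the $L^1$ norm of the diagonal. The $L^2$ bound follows from $\|g\|_\infty^2\le\|g\|_2\|g'\|_2$, applied in $x$.

### 5.1. A Goursat problem

The following kernels are localized versions of the classical transformation kernels of Gelfand–Levitan and Marchenko.

**Lemma 4.** Let $q$ be real and smooth, with $\|q\|_{Z^{-1}}\lesssim\varepsilon$.

(a) To each smooth force $e$ one can associate, at each time, a real antisymmetric kernel $B$ and a real symmetric kernel $E$ such that
$$
e_x=[L,B]+E,\qquad \int(\|B\|_2+\|E\|_*)\,dt\lesssim|e|_T.
$$
If $q,e$ depend smoothly on a parameter, with derivative denoted by a dot, then
$$
\int(\|\dot B\|_2+\|\dot E\|_*)\,dt\lesssim|\dot e|_T+|e|_T\|\dot q\|_{Z^{-1}}.
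$$

(b) At a fixed time, if multiplication by $w$ equals $A+[L,K]$, then $\|w\|_{H^{-1}}\lesssim\|A\|_2+\|K\|_2$.

*Proof.* On the rectangle $|a-j|\le2$, $|b|\le1$, set
$$
\mathcal T_q\Gamma=\int_{j-2}^a\int_0^bq_-\Gamma,\qquad
\|\Gamma\|_{\mathcal B}=\|\Gamma\|_\infty+\|\Gamma_a\|_{L^\infty_bL^2_a}+\|\Gamma_b\|_{L^\infty_aL^2_b}.
$$
On $I_j$ write $q=Q'$ with $\|Q\|_{L^2(I_j)}\lesssim\|q\|_{H^{-1}}$. Since $q_-=\partial_bQ_+=\partial_aQ_-$,
$$
\partial_a\mathcal T_q\Gamma=[Q_+\Gamma]_0^b-\int_0^bQ_+\Gamma_b,\qquad
\partial_b\mathcal T_q\Gamma=[Q_-\Gamma]_{j-2}^a-\int_{j-2}^aQ_-\Gamma_a.
$$
Also $\partial_a\partial_b\mathcal T_q\Gamma=q_-\Gamma$, and
$$
\partial_a^2\mathcal T_q\Gamma=[q_+\Gamma]_0^b+\int_0^b(q_-\Gamma_a-q_+\Gamma_b),
$$
with a symmetric formula for $\partial_b^2$. Cauchy–Schwarz gives
$$
\|\mathcal T_q\Gamma\|_{\mathcal B}\lesssim\|q\|_{H^{-1}}\|\Gamma\|_{\mathcal B},\qquad
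\|\mathcal T_q\Gamma\|_{H^2}\lesssim\|q\|_{L^2(I_j)}\|\Gamma\|_{\mathcal B}. \tag{13}
$$

Using a fixed partition of unity, write $e=\sum e_j$ with $e_j$ supported in $[j-1,j+1]$. Let $\Gamma_j=(1-\mathcal T_q)^{-1}e_j(a)$. This function is smooth and even in $b$. It satisfies $\Box\Gamma_j=0$ and $\Gamma_j(a,0)=e_j(a)$. By (13),
$$
\|\Gamma_j\|_{\mathcal B}\lesssim\|e\|_{H^1(I_j)},\qquad
\|\Gamma_j\|_{H^2}\lesssim\|e\|_{H^2(I_j)}+\|q\|_{L^2(I_j)}\|e\|_{H^1(I_j)}. \tag{14}
$$
Let $\chi_j$ be translates of a cutoff supported inside the rectangle, even in $b$, and equal to one near $[j-1,j+1]\times\{0\}$. Define
$$
\Phi=\sum_j\chi_j\Gamma_j,\qquad B=-\tfrac14\operatorname{sgn}(b)\,\Phi,\qquad E=\tfrac14\operatorname{sgn}(b)\,\Box\Phi.
$$
Then $\Box B+E=\frac12e'(a)\delta(b)=e'(x)\delta(x-y)$.

The function $\Box(\chi_j\Gamma_j)$ involves at most first derivatives of $\Gamma_j$. It is odd in $b$, so multiplying it by $\operatorname{sgn}b$ preserves its $H^1$ norm. The first estimate in (a) now follows from (14) and Cauchy–Schwarz in $(j,t)$.

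Next, $\dot\Gamma_j=(1-\mathcal T_q)^{-1}(\dot e_j+\mathcal T_{\dot q}\Gamma_j)$. The first term obeys (14) with $\dot e$ in place of $e$. By (13), the $\mathcal B$ and $H^2$ norms of the second are bounded by $\|e\|_{H^1(I_j)}$ times, respectively,
$$
\|\dot q\|_{H^{-1}}\qquad\text{and}\qquad\|\dot q\|_{L^2(I_j)}+\|q\|_{L^2(I_j)}\|\dot q\|_{H^{-1}}.
$$
This proves the second estimate.

For (b), construct $\Phi$ from $e\in C_c^\infty$. Bounded overlap gives $\|\Phi\|_2+\|\Box\Phi\|_2\lesssim\|e\|_{H^1}$, and $\int we=\langle A,\Phi\rangle+\langle K,\Box\Phi\rangle$. ∎

### 5.2. Proof of Theorem 3

Let $q$ solve (2) with the common datum and force $e=(1-\theta)e^0+\theta e^1$. Dots denote $\partial_\theta$. Lemma 1 gives $\|q\|_{Z^{-1}}\lesssim\varepsilon$. Put $w=\dot q$. It suffices to prove $\|w\|_{Z^{-1}}\lesssim|\dot e|_T$. Note that $w=p_x$, where
$$
p=\int_0^t(-w_{xx}+6qw+\dot e)\,dt'\in C_tH^\infty.
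$$

**Step 1: the Lax equation.** Let $P=-4\partial^3+3(q\partial+\partial q)$. Equation (2) says $L_t=[P,L]+e_x$. With $B,E$ from Lemma 4 and $\tilde P=P-B$,
$$
L_t=[\tilde P,L]+E. \tag{15}
$$
The operator $B$ is bounded on $H^{\pm2}$, since $[L,B]$ is bounded. Thus $\tilde P$ has a real unitary propagator $U(t,t')$ that preserves $H^2$. Along its flow, $\frac d{dt}\langle L\psi,\psi\rangle=\langle E\psi,\psi\rangle$. Since $\langle(L+1)\psi,\psi\rangle\sim\|\psi\|_{H^1}^2$, the propagator has norm $O(1)$ on $H^1$.

**Step 2: decomposing $w$.** Define $K$ and $A$, both zero at $t=0$, by
$$
K_t=[\tilde P,K]-\dot P+\dot B,\qquad A_t=[\tilde P,A]+\dot E-[E,K]. \tag{16}
$$
Although $\dot P$ is unbounded, $K$ is Hilbert–Schmidt. To see this, note that $[P,\cdot]$ acts on kernels as
$$
\mathcal P=-\partial_a^3-3\partial_a\partial_b^2+3q_+\partial_a+3q_-\partial_b+3(q')_+,
$$
and that $\dot P$ has kernel $\frac32w(a)\delta'(b)$. Let
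$$
K^0=-\tfrac14\operatorname{sgn}(b)\,\chi(b)\,p(a),
$$
where $\chi$ is an even cutoff equal to one near zero. Then $(\partial_t-\mathcal P)K^0+\dot P\in L^\infty_tL^2_{a,b}$. Duhamel's formula gives $K=K^0+Y$ with $Y\in C_tL^2$. The kernel $K$ is real and odd in $b$.

Differentiate (15) in $\theta$ and compare with (16). By the Jacobi identity, $w-A-[L,K]$ is annihilated by $\partial_t-[\tilde P,\cdot]$, and it vanishes initially. Uniqueness for this linear equation in $H^{-2}(\mathbb R^2)$ gives
$$
w=A+[L,K]. \tag{17}
$$
In particular, $K_{ab}=A+q_-K$ for $b>0$, and $Y_{ab}=A+q_-K$ near $b=0$.

Set
$$
W=\|w\|_{Z^{-1}}+\sup_t\|K\|_2,\qquad \Delta=|\dot e|_T+\varepsilon W,\qquad S=\dot B-[B,K].
$$
The operator $-KE$ is the transpose of $EK$. Hence (12), Lemma 4 and Duhamel's formula give
$$
\sup_t\big(\|A\|_{\rm trace}+\|\operatorname{diag}A\|_{L^1\cap L^2}\big)+\int\|S\|_2\,dt\lesssim\Delta. \tag{18}
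$$

**Step 3: a bound for $p$.** We have $w=(\partial+2+2m)\dot m$, so $\|\dot m\|_{L^\infty L^2}\lesssim W$. Define $\vartheta$ by
$$
p=\dot m+2\vartheta+2\int_{-\infty}^xm\dot m.
$$
Then $\vartheta_x=\dot m$. Linearizing (3) and integrating from $-\infty$ gives
$$
\vartheta_t=-\dot m_{xx}+6V\dot m+\int_{-\infty}^x\dot h,\qquad \dot h=(\partial+2+2m)^{-1}(\dot e_x-2\dot mh).
$$
Here $\|\dot h\|_{L^1_{t,x}}\lesssim\Delta$, and $\|V\dot m\|_{L^1_{t,x}}\lesssim W$ by Lemma 2. This bounds the low frequencies of $\vartheta$ in $L^\infty$. The high frequencies are bounded using $\vartheta_x=\dot m$. So $\sup_t\|p\|_{L^2+L^\infty}\lesssim W+\Delta$, and
$$
\|p\,\operatorname{diag}A\|_{L^1_{t,x}}\lesssim\Delta(W+\Delta). \tag{19}
$$

**Step 4: the energy estimate.** On $b>0$ we have $K_t=\mathcal PK+S$, with boundary value $-p/4$. Suppose first that $K$ is smooth up to the boundary. For a weight $\phi(a)$, integration by parts over $b>0$, using $q_-(a,0)=0$, gives
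$$
\begin{aligned}
\frac d{dt}\iint\phi K^2+3\iint\phi'(K_a^2+K_b^2)
={}&\iint(\phi'''-3\phi'q_+)K^2+2\iint\phi KS\\
&-\frac32\int\phi\,p\,K_{ab}(a,0)\,da.
\end{aligned}\tag{20}
$$
The key point is that $K_{ab}(a,0)=\operatorname{diag}A$, so (19) controls the boundary term.

Take $\phi=1$, and then $\phi=\tanh(a-j)$. For each $b$,
$$
\Big|\int\phi'q_+K^2\,da\Big|\lesssim\|q\|_{H^{-1}}\|\sqrt{\phi'}K\|_{H^1_a}^2\lesssim\varepsilon\int\phi'(K^2+K_a^2)\,da,
$$
and the derivative term is absorbed on the left. We obtain
$$
\sup_t\|K\|_2^2+\sup_j\int_0^T\!\!\int_{I_j}\!\int_0^\infty K_a^2\,db\,da\,dt\lesssim\Delta(W+\Delta). \tag{21}
$$

To justify this in general, apply (20) to $K^\delta=K^0+\varphi_\delta*Y$, with $\varphi_\delta$ a radial mollifier. Since $Y$ is odd, the boundary value is unchanged. By Friedrichs' commutator lemma, $K^\delta$ solves the equation on $b>0$ up to an error tending to zero in $L^1_tL^2$. Moreover,
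$$
K^\delta_{ab}(\cdot,0)=\big(\varphi_\delta*(A+q_-K)\big)(\cdot,0).
$$
The first term tends to $\operatorname{diag}A$ in $L^1$, because $A$ is trace class. The second tends to zero in $L^2$, because $q_-=O(|b|)$ for smooth $q$. Letting $\delta\to0$ proves (21).

**Step 5: closing the estimate.** Lemma 4(b) and (17) give $\|w\|_{H^{-1}}\lesssim\|A\|_2+\|K\|_2$. Integrating $K_{ab}=A+q_-K$ from the boundary gives
$$
\tfrac14w(a)=-K_a(a,b)+\int_0^b(A+q_-K)\,db'.
$$
Average over $0<b<1$ and take the norm in $L^2_tL^2(I_j)$. The last term is controlled by $\|q\|_{\ell^\infty L^2L^2}\sup_t\|K\|_2$. Together with (18) and (21), this yields $W^2\lesssim\Delta(W+\Delta)$. Thus $W\lesssim|\dot e|_T+\varepsilon W$, and the theorem follows. ∎

## 6. Rougher forces and varying data

For $u\in H^1$, the force $|u|^2$ need not lie in $\mathcal E$. We compensate by using its time derivative. Put
$$
F_0=\ell^1L^\infty L^\infty\cap\ell^1L^2H^1,\qquad
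\|f\|_F=\|f\|_{F_0}+\|Jf_t\|_{\ell^1L^2H^1}+\|f(0)\|_{\ell^1H^1}.
$$
Let $\mathcal F_R$ be the set of $f$ such that $f,f_t$ are smooth forces and $\|f\|_F\le R$.

**A change of variables.** Let $q$ solve (2), and put $D=-\partial+2+2m$. Given a small $y\in\ell^1L^\infty H^1$, solve
$$
Dr-\tfrac12r^2=y \tag{22}
$$
by contraction in the same space. Then $q-r_x$ solves (2) with force
$$
e=f-(\mathcal A_qr+3r_x^2),\qquad\text{where }\ \mathcal A_g=\partial_t+\partial^3-6g\partial.
$$
Direct expansion using (3) gives $\mathcal A_VD-D\mathcal A_q=2h$. Applying $\mathcal A_V$ to (22), we get
$$
\mathcal A_Vy-2hr=(D-r)\mathcal A_qr-6m_xrr_x-3r_xr_{xx}.
$$
Add $3r_xy_x$, computed from (22), to both sides. The right side becomes $(D-r)(\mathcal A_qr+3r_x^2)$. Therefore
$$
(D-r)e=(D-r)f-y_t-y_{xxx}+(6V-3r_x)y_x+2hr. \tag{23}
$$

We estimate the right side in $\mathcal Y=\ell^1L^2L^2\cap\ell^1L^1H^1$. Gagliardo–Nirenberg gives $Z^0\subset\ell^\infty L^4L^\infty$. By Hölder's inequality,
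$$
F_0,\quad F_0\cdot Z^0\cdot Z^0,\quad (\ell^1L^2H^1)\cdot Z^0\quad\text{are contained in }\mathcal Y. \tag{24}
$$
The exponential decay of its kernel shows that $(D-r)^{-1}$ maps $\ell^1L^pL^2$ to $\ell^1L^pH^1$. Solving for the derivative and using (24), we see that it maps $\mathcal Y$ to $\mathcal E$. By the resolvent identity, this map is Lipschitz in $m,r\in Z^0$.

**Proposition 5.** For each $R$ there is $T_R>0$ with the following property. Let $T\le T_R$, and consider smooth solutions of (2) with $\|q(0)\|_{H^{-1}}\lesssim\varepsilon$ and forces in $\mathcal F_R$.

(a) If $q^1,q^2$ have the same datum, then $\|q^1-q^2\|_{Z^{-1}}\le C_RT^{1/4}\|f^1-f^2\|_F$.

(b) If $q^n(0)$ is Cauchy in $H^{-1}$ and $f^n$ is Cauchy in $F$, then $q^n$ is Cauchy in $Z^{-1}$.

*Proof of (a).* Let $f^\circ=e^{t\partial^2}f(0)$, which lies in $\ell^1L^\infty H^1\cap\ell^1L^1H^2$. Choose $y=J(f-f^\circ)$. Then $y(0)=0$ and
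$$
\|y_t\|_{\ell^1L^2H^1}+\|y_x\|_{F_0}+T^{-1/2}\|y\|_{\ell^1L^\infty H^1}\lesssim\|f\|_F.
$$
For small $T$, (22) is solvable, with $r(0)=0$. Write $\delta$ for differences between the two solutions. From (22),
$$
\|\delta r\|_{\ell^1L^\infty H^1}+\|\delta r_x\|_{Z^0}\le C_RT^{1/2}(\|\delta f\|_F+\|\delta m\|_{Z^0}).
$$
The terms $f_x$ cancel in (23), whose right side becomes
$$
(2+2m-r)f-f^\circ_x-y_t+(6V-3r_x-1)y_x+2hr.
$$
Here $h=f-(\partial+2+2m)^{-1}((2+2m)f)$ lies in $F_0$ and is Lipschitz in $(f,m)$. By (24),
$$
\|e\|_{\mathcal E}\le C_R,\qquad \|\delta e\|_{\mathcal E}\le C_R(\|\delta f\|_F+\|\delta m\|_{Z^0}).
$$
Theorem 3, applied to $q^i-r^i_x$, gives
$$
\|\delta q\|_{Z^{-1}}\le C_RT^{1/4}(\|\delta f\|_F+\|\delta q\|_{Z^{-1}}).
$$
Absorb the last term.

*Proof of (b).* By (a), we may assume that $f^n=f$ is fixed. Then $\eta_\kappa\to0$ as $\kappa\to\infty$, uniformly in $n$. By Lemma 1(b), it suffices to prove the Cauchy property in $L^\infty H^{-1}$. Subdividing time, we may take $T$ small depending on $f$.

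We approximate each $q=q^n$ using the unforced flow. Fix a large $\Lambda$ and then a small step $\tau$, and put $t_i=i\tau$. Start with $q^*(0)=q(0)$. On $[t_i,t_{i+1}]$, let $\bar q$ be the unforced KdV solution with $\bar q(t_i)=q^*(t_i)$. Bars denote quantities formed from $\bar q$. Put
$$
y=-\int_{t_i}^tP_{\le\Lambda}\bar Df\,dt',\qquad \bar Dr-\tfrac12r^2=y,\qquad q^*=\bar q-r_x,
$$
where $P_{\le\Lambda}$ is a smooth frequency cutoff. Then $\|y\|_{\ell^1L^\infty H^4}\le C_{f,\Lambda}\tau$. The function $q^*$ is continuous in time. By (23), it solves (2) with a force $e^*$ satisfying
$$
(\bar D-r)(e^*-f)=-P_{>\Lambda}\bar Df+rf-y_{xxx}+(6\bar V-3r_x)y_x. \tag{25}
$$
As long as $\|\bar m\|_2\lesssim\varepsilon$, this gives $\|e^*\|_{L^\infty L^2}\le C_f$ for small $\tau$. Induction on $i$ with Lemma 1 shows that the construction continues to time $T$, with $\|q^*\|_{Z^{-1}}\lesssim\varepsilon$. Hence $\|\bar m\|_{Z^0}\lesssim1$ on all of $[0,T]$.

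It follows that $\bar Df$ is bounded in $\ell^1L^2H^1$. The first term on the right of (25) is therefore $O_f(1)$ in $\mathcal Y$ and $O_f(\Lambda^{-1})$ in $\ell^1L^2L^2$. The other terms are $O_{f,\Lambda}(\tau)$ in $\mathcal Y$. Theorem 3 gives, uniformly in $n$,
$$
\|q-q^*\|_{Z^{-1}}\le C_f(\Lambda^{-1}+C_{f,\Lambda}\tau)^{1/2}.
$$
For fixed $\Lambda,\tau$, the approximations $q^{*,n}$ are Cauchy in $L^\infty H^{-1}$, by finitely many applications of the Killip–Vişan theorem (C). This proves (b). ∎

## 7. Proof of Theorem 2

Take smooth data that are Cauchy in $H^1\times H^{-1}$, and fix a bounded time interval. By §4, one choice of $\lambda\ge1+|\alpha'|$ puts all the solutions in the form (9), with $\|q\|_{H^{-1}}\le\varepsilon$ throughout. Constants may now depend on $\lambda$, so §6 applies after changing time to $\lambda t$.

**An $H^1$ estimate.** For $\rho\in\mathcal F_R$, let $q$ and then $u$ solve (9) on a short interval. Write
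$$
\mathcal S=i\partial_t+\partial^2-\alpha'q-\beta\lambda^{-1}\rho.
$$
Differentiating $\mathcal Su=0$ produces the term $\alpha'm_{xx}u$. We remove it by setting
$$
u^\sharp=u_x+gu,\qquad g=i\alpha'\lambda^{-1}Jm_x.
$$
Equation (4) gives
$$
\mathcal Su^\sharp=\alpha'(2-i\lambda^{-1})m_xu+2\alpha'mm_xu+\beta\lambda^{-1}\rho_xu+2g_xu_x+\mathcal Ru, \tag{26}
$$
where $\mathcal R=g+\alpha'(1-J)(G-m)-\alpha'\lambda^{-1}Jh_x$.

Put $\mathcal U=X\cap L^\infty H^1\cap\ell^2L^\infty L^\infty$. We have $u=(1+\partial)^{-1}(u+u^\sharp-gu)$ and $\|g\|_\infty\lesssim\varepsilon$. So (B) gives
$$
\|u\|_{\mathcal U}\lesssim\|u\|_X+\|u^\sharp\|_X.
$$
Each term on the right of (26) is bounded in $X'$ by $C_R\|u\|_{\mathcal U}$:

- $m_xu$ is covered by Lemma 3.
- $\|m_xu\|_{L^2_{t,x}}\lesssim\|m\|_{Z^0}\|u\|_{\ell^2L^\infty L^\infty}$, and $m\in L^4_{t,x}$ by Lemma 2. Hence $mm_xu\in L^{4/3}_{t,x}$.
- $g_x\in L^4_{t,x}$, so $g_xu_x\in L^{4/3}_{t,x}$.
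- $\rho_x$ and $\mathcal R$ lie in $L^2_{t,x}+L^{4/3}_{t,x}$, and $u$ is bounded.

The potential in $\mathcal S$ maps $X$ to $X'$, as in §4. For $T$ small depending on $R$, we obtain
$$
\|u\|_{\mathcal U}\le C\|u(0)\|_{H^1}, \tag{27}
$$
with $C$ independent of $R$.

The difference $\delta m$ of two Miura variables also satisfies (4), with $[\delta m]\le C_R(\|\delta m\|_{Z^0}+\|\delta\rho\|_F)$. Thus Lemmas 2 and 3 apply to it. For $\|u(0)\|_{H^1}^2\le R$, the same multilinear bounds give
$$
\|\delta u\|_{\mathcal U}\le C_R\big(\|\delta u(0)\|_{H^1}+\|\delta q\|_{Z^{-1}}+T^{1/20}\|\delta\rho\|_F\big). \tag{28}
$$
Since $\partial_t|u|^2=-2\partial_x\operatorname{Im}(\bar uu_x)$, we also have
$$
\||u|^2\|_F\lesssim\|u\|_{\mathcal U}^2,\qquad
\|\delta(|u|^2)\|_F\lesssim(\|u^1\|_{\mathcal U}+\|u^2\|_{\mathcal U})\|\delta u\|_{\mathcal U}. \tag{29}
$$

For the actual solutions, $\rho=|u|^2$, and $\|\rho_xu\|_{L^2_{t,x}}\lesssim\|u\|_X^2\|u\|_{L^\infty H^1}$. All other coefficients above are controlled by §4. So (27) holds on time steps that depend only on $\lambda$ and the mass. Iterating, the solutions $u^n$ are uniformly bounded in $H^1$ on the whole interval.

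**Convergence.** Choose $R$ large compared with the square of this bound. Let $\Psi_n(\rho)=|u|^2$, where $(u,q)$ solves (9) with the given $\rho$ and the $n$-th datum. By Proposition 5(a) and (27)–(29), for small $T$ each $\Psi_n$ maps $\mathcal F_R$ into itself with Lipschitz constant at most $1/2$. The density $\rho^n=|u^n|^2$ is a fixed point in $\mathcal F_R$. Therefore
$$
\|\rho^n-\Psi_n^l(0)\|_F\le2^{-l}R\qquad\text{for all }n,l.
$$
By Proposition 5(b), (28), (29) and induction on $l$, each sequence $(\Psi_n^l(0))_n$ is Cauchy in $F$. Hence $\rho^n$ is Cauchy in $F$. It follows that $q^n$ is Cauchy in $Z^{-1}$ and $u^n$ is Cauchy in $\mathcal U$. The time step is uniform, so this extends to the whole interval.

The smooth solution map thus sends Cauchy sequences to Cauchy sequences, and so has a unique continuous extension. Convergence in $Z^{-1}$ includes convergence in $L^2_{loc}$, so the limit solves (1) in distributions. This proves the case $s=-1$.

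Finally, let $-1<s<0$ and suppose the data are Cauchy in $H^1\times H^s$. The functions $(|u^n|^2)_x$ are bounded in $L^\infty L^2$. Hence the right side of (11) tends to zero as $\kappa_1\to\infty$, uniformly in $n$. The high frequencies of $v^n$ are therefore uniformly small in $H^s$, and convergence in $H^{-1}$ improves to convergence in $H^s$. ∎
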